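\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[KP-II type equations: a short proof]{A short proof of local well-posedness for KP-II type equations on cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the local well-posedness theorems of Gr\"unrock, Panthee and Drumond Silva for the dispersion generalized KP-II equation on $\T\times\R$ and $\T\times\R^2$, in their full range of parameters. One measure estimate yields their bilinear Strichartz inequalities on both domains. One estimate for the nonlinearity, with two frequency cases, then covers both domains and all dispersions $\alpha\ge2$.
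\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the Cauchy problem
\begin{equation}\label{KP}
\left\{
\begin{array}{l}
\pd_t u-|D_x|^{\alpha}\pd_x u+\pd_x^{-1}\Delta_y u+u\pd_x u=0,\qquad u:\R_t\times\T_x\times\R^d_y\to\R,\\
u(0,x,y)=u_0(x,y),
\end{array}
\right.
\end{equation}
where $d\in\{1,2\}$, $\alpha\ge2$, and $u_0$ has mean zero in $x$. For $\alpha=2$ this is the Kadomtsev-Petviashvili II equation. We write $\xi=(k,\eta)\in(\Z\setminus\{0\})\times\R^d$ for the spatial frequency and $\lb\cdot\rb=1+|\cdot|$. The data are measured in the norm
\[
\|u_0\|_{H^{s_1,s_2}}=\||k|^{s_1}\lb\eta\rb^{s_2}\widehat{u_0}\|_{L^2_\xi}.
\]

The low regularity theory of KP-II goes back to J. Bourgain \cite{B93}, who solved the equation in $L^2(\T^2)$ and $L^2(\R^2)$. On $\R^2$, general dispersions were treated by M. Hadac \cite{H}, and the critical space for $\alpha=2$ was reached by M. Hadac, S. Herr and H. Koch \cite{HHK}. For data periodic in $y$ we refer to \cite{MST}, \cite{HST24} and \cite{HST25}. On the cylinders considered here, A. Gr\"unrock, M. Panthee and J. Drumond Silva \cite{GPS} proved that \eqref{KP} is locally well-posed in $H^{s_1,s_2}$ whenever
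\begin{equation}\label{range}
\begin{cases}
s_1>\max\big(\frac{3d}4-\frac\alpha2,\ \frac d8-\frac\alpha4\big),\quad s_2\ge0, & \text{if }(d,\alpha)\ne(2,2),\\[1mm]
s_1\ge\frac12,\quad s_2>0, & \text{if }(d,\alpha)=(2,2).
\end{cases}
\end{equation}
This is the main result of \cite{GPS}. It is restated in Theorems \ref{lwp1} and \ref{lwp2} below.

The proof in \cite{GPS} begins with a separate bilinear Strichartz estimate for each dimension. It continues with six estimates for the nonlinearity, according to the values of $d$ and $\alpha$. The case $\alpha=2$ requires, in addition, auxiliary norms, estimates in $L^2_\xi L^p_\tau$ and bilinear interpolation. The same scheme is followed on $\T^3$ in \cite{G}. We know of no other proof of the full result.

The argument given here is shorter for three reasons.
\begin{itemize}
\item For an output frequency $k$, the $x$-part of the resonance function takes fewer than $k$ relevant values, and these are $k$-separated. The Strichartz estimate on $\T\times\R$, endpoint included, thus comes down to $\sum_{j=1}^k(jk)^{-1/2}\le2$.
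\item The largest modulation is never decomposed. The only information used about a function is the $L^2$ norm of its part with modulation at least $L$. The Bourgain norm and the $L^\infty_tH^{s_1,s_2}$ norm of the Duhamel term then follow from the same computation, so that $\alpha=2$ needs no separate argument.
\item The time cutoff is put on the input of higher frequency and on the dual function, but not on the remaining input. This makes the middle modulation at least $1/T$, which gives the small factor needed for large data.
\end{itemize}

The basic tools are known. The weighted spaces, the resonance bound and the reduction to positive frequencies by conjugation come from \cite{B93}; for the last see also \cite{ST01}. Bounding a convolution by Cauchy-Schwarz and the measure of a set is the method of \cite{B93} and \cite{KPV}, put in dyadic form in \cite{Tao}. Versions for KP equations appear in \cite{G}, \cite{HSS} and \cite[Section 4]{HST24}, and Lemma \ref{basic}(a) is an estimate of this familiar kind. From \cite{GPS} we take three ideas: to freeze the $x$-frequencies, to use the growth of the resonance function on the scale $k$, and to trade $y$-regularity for modulation when $d=\alpha=2$. Bounds for high modulation tails and testing against truncated free solutions are borrowed from the $U^p$-$V^p$ theory \cite{HHK}. Merging all modulations below $1/T$ is borrowed from \cite{IKT}. No result of these papers is used without proof.

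Section 2 contains the Strichartz estimates, Section 3 the estimate for the nonlinearity, and Section 4 the well-posedness theorems.

\section{Strichartz Estimates}

The linear part of \eqref{KP} generates the group $e^{it\phi(D)}$, with the odd phase function
\[
\phi(\xi)=|k|^\alpha k-\frac{|\eta|^2}{k}.
\]
We write $\zeta=(\tau,\xi)$ and call $\sigma=\tau-\phi(\xi)$ the modulation. Likewise $\sigma_j=\tau_j-\phi(\xi_j)$. All function spaces consist of functions with mean zero in $x$, integrals in $k$ are sums, and powers of $2\pi$ are ignored. We fix a real $\psi\in C_0^\infty((-2,2))$ with $\psi=1$ on $[-1,1]$, and put $\psi_T(t)=\psi(t/T)$.

The following are Theorems 1 and 2 of \cite{GPS}.

\begin{theorem}\label{str1}
Let $d=1$, $p_1,p_2\ge0$ and $p_1+p_2=\frac14$. Then
\[
\|\psi\,e^{it\phi(D)}u_0\,e^{it\phi(D)}v_0\|_{L^2_{txy}}\ls\|u_0\|_{H^{p_1,0}}\|v_0\|_{H^{p_2,0}}.
\]
\end{theorem}

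\begin{theorem}\label{str2}
Let $d=2$, $p_1,p_2\ge0$ and $p_1+p_2>1$. Then
\[
\|e^{it\phi(D)}u_0\,e^{it\phi(D)}v_0\|_{L^2_{txy}}\ls\|u_0\|_{H^{p_1,0}}\|v_0\|_{H^{p_2,0}}.
\]
\end{theorem}

Both follow from the next lemma, which is the form needed in Section 3.

\begin{lemma}\label{basic}
Let $0<L_1\le L_2$, and let $u_1,u_2\in L^2_{txy}$ with $\widehat{u_j}$ supported in $\{|\sigma|\le L_j\}$.
\begin{itemize}
\item[(a)] If each $u_j$ has a single $x$-frequency $k_j$, then
\[
\|u_1u_2\|_{L^2}\ls\min(|k_1|,|k_2|)^{\frac d4}L_1^{\frac12}L_2^{\frac d4}\|u_1\|_{L^2}\|u_2\|_{L^2}.
\]
\item[(b)] Let $d,p_1,p_2$ be as in Theorem \ref{str1} or Theorem \ref{str2}. If $d=1$, assume also $L_2\ge1$. Then
\[
\|u_1u_2\|_{L^2}\ls(L_1L_2)^{\frac12}\||k|^{p_1}\widehat{u_1}\|_{L^2}\||k|^{p_2}\widehat{u_2}\|_{L^2}.
\]
\end{itemize}
\end{lemma}

\subsection{The resonance function}

Let $\zeta=\zeta_1+\zeta_2$ with $k_1,k_2>0$, and put $m=\min(k_1,k_2)$. Completing the square gives
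\begin{equation}\label{res}
\sigma_1+\sigma_2=\sigma+r(k,k_1)+\frac{k}{k_1k_2}\Big|\eta_1-\frac{k_1}k\eta\Big|^2,
\end{equation}
where $r(k,z)=k^{\alpha+1}-z^{\alpha+1}-(k-z)^{\alpha+1}$. We need two facts about $r$. First, since $m\le k/2$,
\begin{equation}\label{size}
r(k,k_1)=k_1(k^\alpha-k_1^\alpha)+k_2(k^\alpha-k_2^\alpha)\ge\tfrac34mk^\alpha.
\end{equation}
Second, for $0\le z\le k/2$,
\[
\pd_zr(k,z)\ge(\alpha+1)(k-z)^{\alpha-1}(k-2z)\ge k(k-2z).
\]
Hence $r(k,k_1+1)-r(k,k_1)\ge k$ as long as $k_1+1\le k/2$. As $r$ is symmetric about $z=k/2$, each interval $[jk,(j+1)k)$ contains $|\sigma+r(k,k_1)|$ for at most four values of $k_1$. There are fewer than $k$ values in all, so for every $\sigma\in\R$
\begin{equation}\label{sum}
\sum_{0<k_1<k}\lb\sigma+r(k,k_1)\rb^{-\frac12}\le4+4\sum_{j=1}^k(jk)^{-\frac12}\le12.
\end{equation}

\subsection{Proof of the Strichartz estimates}

\begin{proof}[Proof of Lemma \ref{basic}]
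Split each $u_j$ into its parts with $k>0$ and $k<0$. Conjugating one factor does not change $\|u_1u_2\|_{L^2}$, and it preserves the hypotheses because $\phi$ is odd. So we may assume that all $x$-frequencies are positive. In case (a) we put $p_1=p_2=0$.

Apply Cauchy-Schwarz to the integral defining $\widehat{u_1}*\widehat{u_2}(\zeta)$, and then integrate in $\zeta$. For fixed $\xi_1$, the variable $\tau_1$ is confined to an interval of length $2L_1$. Therefore
\begin{equation}\label{CS}
\|u_1u_2\|_{L^2}^2\ls L_1\Big(\sup_\zeta\sum_{k_1}m^{-2(p_1+p_2)}|E(\zeta,k_1)|\Big)\prod_{j=1}^2\|k^{p_j}\widehat{u_j}\|_{L^2}^2.
\end{equation}
Here $E(\zeta,k_1)$ is the set of $\eta_1$ for which the right side of \eqref{res} has modulus at most $2L_2$. The sum has a single term in case (a), and runs over $0<k_1<k$ in case (b).

For $A\in\R$ and $L>0$ we have
\[
\big|\{z\in\R^d:|A+|z|^2|\le L\}\big|\ls L(L+|A|)^{\frac d2-1}.
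\]
Indeed, for $d=2$ the set has area at most $2\pi L$. For $d=1$ and $|A|\le2L$ it lies in $\{z^2\le3L\}$. For $d=1$ and $|A|>2L$ its length is at most $2\sqrt{|A|+L}-2\sqrt{|A|-L}\ls L|A|^{-1/2}$. Since $k_1k_2/k\le m$, rescaling gives
\[
|E(\zeta,k_1)|\ls m^{\frac d2}L_2\big(L_2+|\sigma+r(k,k_1)|\big)^{\frac d2-1}\le(mL_2)^{\frac d2}.
\]
This proves (a). In case (b) the sum in \eqref{CS} is $O(L_2)$. For $d=1$ this follows from \eqref{sum}, and for $d=2$ from $\sum_{m\ge1}m^{1-2(p_1+p_2)}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{str1} and \ref{str2}]
Take a Schwartz function $\chi$ with $|\chi|\ge1$ on $[-2,2]$ and $\supp\widehat\chi\subset[-1,1]$. Apply Lemma \ref{basic}(b), with $L_1=L_2=L$, to $\chi(Lt)e^{it\phi(D)}u_0$ and $\chi(Lt)e^{it\phi(D)}v_0$. The powers of $L$ cancel, and we obtain the desired bound on $\{|t|\le2/L\}$ with a constant independent of $L$. Take $L=1$ if $d=1$, and let $L\to0$ if $d=2$.
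\end{proof}

\section{Bilinear Estimates}

We work in the same spaces as \cite{GPS}, with the norms
\[
\|u\|_{X_{s_1,s_2,b;\beta}}=\Big\||k|^{s_1}\lb\eta\rb^{s_2}\lb\sigma\rb^b\Big(1+\frac{\lb\sigma\rb}{|k|^{\alpha+1}}\Big)^\beta\widehat u\Big\|_{L^2_\zeta},\qquad\beta\ge0.
\]
The index $\beta$ is omitted when it is zero. Thus $\|u\|_{X_{s_1,s_2,b}}$ is the norm of $e^{-it\phi(D)}u$ in $H^b_tH^{s_1,s_2}$, and
\begin{equation}\label{split}
\|u\|_{X_{s_1,s_2,b;\beta}}\sim\max_{\theta\in\{0,\beta\}}\|u\|_{X_{s_1-(\alpha+1)\theta,\,s_2,\,b+\theta}}.
\end{equation}

From now on $s_1,s_2$ satisfy \eqref{range}. We use two small parameters $\delta,\e\ge0$ with $\delta+\e>0$, and set
\[
b=\tfrac12+\delta,\qquad a=\tfrac12-2\delta,\qquad
\rho=\begin{cases}\frac14+2\e,&d=1,\\ 1-\e,&d=2.\end{cases}
\]
We require $\e\le\frac14$, and for $d=2$ either $\e=0$ or $2\e<s_2$. The remaining requirements are
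\begin{gather}
0\le\beta\le a,\qquad\alpha a\ge1,\qquad\alpha(a+\beta)\ge1+\tfrac d4,\label{P1}\\
\kappa:=s_1+(\alpha+1)a-1-\rho>0,\qquad2s_1+\alpha(a-\beta)-\tfrac d4\ge0.\label{P2}
\end{gather}
They are met by the following choices.
\begin{itemize}
\item If $\alpha>2$, take $\e=0$, $\delta>0$ small, and $\alpha\beta=\max(0,1+\frac d4-\alpha a)$. Then $\alpha a\ge1$ and $\alpha\beta\le\frac d4$, which gives \eqref{P1}. As $\delta\to0$, the two quantities in \eqref{P2} tend to
\[
s_1+\tfrac\alpha2-\tfrac{3d}4\qquad\text{and}\qquad\min\big(2s_1+\tfrac\alpha2-\tfrac d4,\ 2s_1+\alpha-1-\tfrac d2\big).
\]
Both limits are positive by \eqref{range}, since $1+\frac d2\le\frac{3d}2$.
\item If $\alpha=2$, take $\delta=0$, $\e>0$ small, and $\beta=\frac18$ for $d=1$, $\beta=\frac12$ for $d=2$. Then \eqref{P1} holds. The quantities in \eqref{P2} are $s_1+\frac14-2\e$ and $2s_1+\frac12$ for $d=1$. They are $s_1-\frac12+\e$ and $2s_1-\frac12$ for $d=2$.
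\end{itemize}

We abbreviate $X=X_{s_1,s_2,\frac12;\beta}$. A function is called \emph{band-limited} if $\xi$ is bounded on its Fourier support. Band-limited elements of $X$ are dense. They belong to $L^4_{txy}$ by Sobolev's embedding, so their products lie in $L^2_{txy}$.

The following estimate takes the place of Lemmas 1--6 of \cite{GPS}.

\begin{prop}\label{main}
There is $\gamma>0$ such that, for $0<T\le\frac12$ and band-limited $u,v\in X$, the function $F=\psi_T^2\,\pd_x(uv)$ satisfies
\[
\|F\|_{X_{s_1,s_2,b-1;\beta}}+\sup_{t\in\R}\Big\|\int_0^te^{-it'\phi(D)}F(t')\,dt'\Big\|_{H^{s_1,s_2}}\ls T^\gamma\|u\|_X\|v\|_X.
\]
\end{prop}

\subsection{Dyadic blocks and time cutoffs}

Let $\int_*$ denote integration over $\zeta_0+\zeta_1+\zeta_2=0$. For nonnegative $f_0,f_1,f_2$ put
\[
J(f_0,f_1,f_2)=\int_*\frac{\lb\eta_0\rb^{s_2}}{\lb\eta_1\rb^{s_2}\lb\eta_2\rb^{s_2}}f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2).
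\]
Two of the $k_\nu$ have the same sign. So \eqref{res}, \eqref{size} and the oddness of $\phi$ show that, on the domain of integration,
\begin{equation}\label{high}
\max_\nu|\sigma_\nu|\ge\tfrac14\min_\nu|k_\nu|\,\max_\nu|k_\nu|^\alpha.
\end{equation}
Dyadic numbers range over $1,2,4,\dots$

\begin{lemma}\label{block}
Let $f_\nu\ge0$ be supported in $\{N_\nu\le|k|<2N_\nu\}$, with $N_\nu$ dyadic, $\nu=0,1,2$. Suppose that, for two distinct indices $i,j$, the functions $f_i$ and $f_j$ are supported in $\{|\sigma|\le2L_i\}$ and $\{|\sigma|\le2L_j\}$, where $1\le L_i\le L_j$. Put $n=\min(N_0,N_1,N_2)$ and $m=\min(N_i,N_j)$. Then
\[
J(f_0,f_1,f_2)\ls n^\rho\Big(\frac mn\Big)^{\frac d4}L_i^{\frac12}L_j^{\frac12-\e}\prod_\nu\|f_\nu\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|f_\nu\|_{L^2}=1$, and let $J_0$ be the integral $J$ without its weight. The weight is $\ls\lb\eta_1\rb^{-s_2}+\lb\eta_2\rb^{-s_2}$, so $J\ls J_0$. On each of the groups $\Z$, $\R$, $\R^2$, Cauchy-Schwarz gives
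\begin{equation}\label{young}
\int_{z_0+z_1+z_2=0}g_0(z_0)g_1(z_1)g_2(z_2)\le\min_\nu|\supp g_\nu|^{\frac12}\prod_\nu\|g_\nu\|_{L^2}.
\end{equation}
Fix $k_0,k_1,k_2$ and apply Lemma \ref{basic}(a) to $f_i*f_j$. Summing over the $k_\nu$ by \eqref{young}, we get
\begin{equation}\label{J1}
J_0\ls n^{\frac12}m^{\frac d4}L_i^{\frac12}L_j^{\frac d4}.
\end{equation}

If $d=1$, Lemma \ref{basic}(b) also gives $J_0\ls m^{1/4}(L_iL_j)^{1/2}$. The claim is the geometric mean of this bound and \eqref{J1}, with exponents $1-4\e$ and $4\e$.

If $d=2$ and $\e=0$, the claim is \eqref{J1}. Let finally $d=2$ and $0<2\e<s_2$. If $f_1$ or $f_2$ is restricted to $M\le\lb\eta\rb<2M$, then \eqref{young}, used successively in $\tau$, $\eta$ and $k$, gives $J_0\ls L_i^{1/2}Mn^{1/2}$. The geometric mean of this bound and \eqref{J1}, with exponents $2\e$ and $1-2\e$, is at most $M^{2\e}$ times the claimed bound, because $m\ge n$. Each of the two terms bounding the weight supplies a factor $M^{-s_2}$, so the sum over dyadic $M$ converges.
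\end{proof}

The next lemma is a variant of the usual cutoff estimates, cf.\ \cite{GTV}.

\begin{lemma}\label{cutoff}
Let $0\le c\le\frac12$, $\mu>0$ and $\lambda=1/T\ge1$. Then, for $g\in H^c(\R)$,
\[
\|(\lambda+|\sigma|)^c\,\widehat{\psi_Tg}(\sigma)\|_{L^2_\sigma}\ls\lambda^\mu\|g\|_{H^c}.
\]
\end{lemma}

\begin{proof}
The case $c=0$ is trivial, so we may assume $0<\mu<c$. Put $\frac1p=\frac12+c-\mu$ and $\frac1q=1-c+\mu$. By $(\lambda+|\sigma|)^c\le(\lambda+|\sigma-\sigma'|)^c+|\sigma'|^c$ and Young's inequality, the left side is at most
\[
\|(\lambda+|\cdot|)^c\widehat{\psi_T}\|_{L^q}\|\widehat g\|_{L^p}+\|\widehat{\psi_T}\|_{L^1}\|g\|_{H^c}.
\]
By scaling, the two norms involving $\psi_T$ are constant multiples of $\lambda^\mu$ and $1$. By H\"older's inequality, $\|\widehat g\|_{L^p}\ls\|g\|_{H^c}$.
\end{proof}

\subsection{Proof of the bilinear estimate}

\begin{proof}[Proof of Proposition \ref{main}]
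Let $\|u\|_X=\|v\|_X=1$, $\lambda=1/T$ and $\gamma=(\delta+\e)/4$.

\medskip
\noindent\textbf{Step 1: Duality.} By \eqref{split}, it suffices to show $|\int Fw\,dt\,dx\,dy|\ls T^\gamma$ for band-limited $w$ of the following two types:
\begin{itemize}
\item[(i)] $w$ has norm one in $X_{-s_1+(\alpha+1)\theta,\,-s_2,\,\frac12-\delta-\theta}$, where $\theta\in\{0,\beta\}$;
\item[(ii)] $w=\mathbf 1_I(t)e^{it\phi(D)}h$, where $I$ is a bounded interval and $\|h\|_{H^{-s_1,-s_2}}=1$. In this case we put $\theta=0$.
\end{itemize}
Let $k_1$ and $k_2$ be the $x$-frequencies of $u$ and $v$. By symmetry we need only treat the part of $uv$ with $|k_1|\le|k_2|$. In this part we attach one factor $\psi_T$ to $w$ and the other to $v$. Accordingly, we define
\begin{align*}
f_0&=|k|^{-s_1+(\alpha+1)\theta}\lb\eta\rb^{-s_2}|\widehat{\psi_Tw}|, & \Lambda_0&=\lambda+|\sigma_0|,\\
f_1&=|k|^{s_1}\lb\eta\rb^{s_2}|\widehat u|, & \Lambda_1&=1+|\sigma_1|,\\
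f_2&=|k|^{s_1}\lb\eta\rb^{s_2}|\widehat{\psi_Tv}|, & \Lambda_2&=\lambda+|\sigma_2|.
\end{align*}
Let $f_\nu^N$ be the restriction of $f_\nu$ to $N\le|k|<2N$. We have to bound the dyadic sum
\begin{equation}\label{goal}
\sum_{N_0}\ \sum_{N_1\le N_2}N_0^{1+s_1-(\alpha+1)\theta}(N_1N_2)^{-s_1}J(f_0^{N_0},f_1^{N_1},f_2^{N_2}).
\end{equation}

The only property of the $f_\nu$ that we use is that, for all real $L\ge1$,
\begin{equation}\label{tail}
\|\mathbf 1_{\{\Lambda_\nu\ge L\}}f_\nu^N\|_{L^2}\le c_\nu(N)L^{-\frac12}\times
\begin{cases}
L^{\delta+\theta},&\nu=0,\\
(1+L/N^{\alpha+1})^{-\beta},&\nu=1,\\
1,&\nu=2,
\end{cases}
\end{equation}
where $\|c_1\|_{\ell^2}\ls1$ and $\|c_0\|_{\ell^2}+\|c_2\|_{\ell^2}\ls\lambda^\gamma$. For $f_1$ this follows from the definition of $X$. For $f_2$, and for $f_0$ in case (i), it follows from Lemma \ref{cutoff} with $\mu=\gamma$, applied for each fixed $\xi$. Note here that $0\le\frac12-\delta-\theta\le\frac12$, since $\beta\le a$. In case (ii), the function $\psi_T\mathbf 1_I$ has $L^1$ norm $O(T)$ and total variation $O(1)$. Hence $|\widehat{\psi_Tw}|\ls(\lambda+|\sigma|)^{-1}|\widehat h(\xi)|$, and integration in $\sigma$ gives \eqref{tail}.

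\medskip
\noindent\textbf{Step 2: Modulations.} Fix a nonzero term of \eqref{goal}, and put
\[
N=N_2,\qquad n=\min(N_0,N_1),\qquad R=nN^\alpha.
\]
Split the integral $J$ according to the six orderings $\Lambda_i\le\Lambda_j\le\Lambda_l$, where $\{i,j,l\}=\{0,1,2\}$. Decompose the two smaller modulations dyadically, so that $L_i\le\Lambda_i<2L_i$ and $L_j\le\Lambda_j<2L_j$, with $L_i\le L_j$. Since two of the $\Lambda_\nu$ are at least $\lambda$, and in view of \eqref{high}, we have
\[
L_j>\lambda/2,\qquad\Lambda_l\ge L_l:=\max(L_j,R/4).
\]
To each piece we apply Lemma \ref{block}, followed by \eqref{tail} with $L=L_\nu$ for $\nu=0,1,2$. Since $L_0\le L_l$ and $\theta\le a$, the powers of the modulations combine to
\[
L_j^{-\e}L_l^{-\frac12}L_0^{\delta+\theta}\le L_j^{-\e}L_l^{-\delta}L_l^{\theta-a}\ls L_j^{-4\gamma}R^{\theta-a}.
\]
The contribution of the piece to \eqref{goal} is therefore
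\begin{equation}\label{piece}
\ls L_j^{-4\gamma}\,W_1W_2W_3\,c_0(N_0)c_1(N_1)c_2(N_2),
\end{equation}
where, with $m=\min(N_i,N_j)\le N$,
\[
W_1=\frac{N_0^{1+s_1}n^\rho}{(N_1N)^{s_1}R^a},\qquad
W_2=\Big(\frac R{N_0^{\alpha+1}}\Big)^\theta,\qquad
W_3=\Big(\frac mn\Big)^{\frac d4}\Big(1+\frac{L_1}{N_1^{\alpha+1}}\Big)^{-\beta}.
\]

\medskip
\noindent\textbf{Step 3: Frequencies.} We claim that $W_1W_2W_3\ls n^{-\kappa}$. Put $Q=N/n\ge1$, so that $R=n^{\alpha+1}Q^\alpha$.

\textbf{Case a:} $N_1\le N_0$. Then $N_1=n$ and $N_0\sim N$, so
\[
W_1\sim n^{-\kappa}Q^{1-\alpha a},\qquad W_2\ls1.
\]
If $l\ne1$, then $m=n$ and $W_3\le1$. If $l=1$, then $L_1\ge R/4$ and $W_3\ls Q^{\frac d4-\alpha\beta}$. Either way, the total exponent of $Q$ is nonpositive by \eqref{P1}.

\textbf{Case b:} $N_0<N_1$. Then $N_0=n$ and $N_1\sim N$, so
\[
W_1\sim n^{-\kappa}Q^{-2s_1-\alpha a},\qquad W_2\le Q^{\alpha\beta},\qquad W_3\le Q^{\frac d4}.
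\]
The total exponent of $Q$ is nonpositive by \eqref{P2}. This proves the claim.

\medskip
It remains to sum \eqref{piece}. The sum over $L_i\le L_j$ gives
\[
\sum_{L_j>\lambda/2}(1+\log_2L_j)L_j^{-4\gamma}\ls\lambda^{-3\gamma}.
\]
In both cases, one of the $N_\nu$ equals $n$ and the other two are comparable. We sum over the comparable pair by Cauchy-Schwarz, and over $n$ using $\kappa>0$. Thus \eqref{goal} is $\ls\lambda^{-3\gamma}\prod_\nu\|c_\nu\|_{\ell^2}\ls\lambda^{-\gamma}=T^\gamma$.
\end{proof}

\emph{Remark:} Multiplication by $\psi_T$ can increase the $X$ norm by a factor of order $T^{-\beta}$. This loss does not occur above. Of the two inputs, only the one of lower frequency uses the extra weight, and that one is not cut off.

\section{Local Well-posedness}

For $0<T\le\frac12$ and band-limited $u,v\in X$, define
\[
B_T(u,v)(t)=\psi(t)\int_0^te^{i(t-t')\phi(D)}\psi_T^2(t')\,\pd_x(uv)(t')\,dt'.
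\]

\begin{lemma}\label{duh}
The map $B_T$ extends to a bounded bilinear map from $X\times X$ to $X_{s_1,s_2,b;\beta}\cap C_b(\R,H^{s_1,s_2})$, of norm $O(T^\gamma)$.
\end{lemma}

\begin{proof}
Let $F$ be as in Proposition \ref{main}, and put $g(t)=\int_0^te^{-it'\phi(D)}F(t')\,dt'$. Then $g$ is continuous and $B_T(u,v)=e^{it\phi(D)}\psi g$. Since $\psi=1$ on the support of $F$, we have $(\psi g)'=\psi'g+e^{-it\phi(D)}F$. For $\theta\in\{0,\beta\}$ put $c=b+\theta\le1$ and $\mathcal H=H^{s_1-(\alpha+1)\theta,s_2}$. Then
\begin{align*}
\|\psi g\|_{H^c_t\mathcal H}&\ls\|\psi g\|_{L^2_t\mathcal H}+\|(\psi g)'\|_{H^{c-1}_t\mathcal H}\\
&\ls\sup_t\|g(t)\|_{H^{s_1,s_2}}+\|F\|_{X_{s_1,s_2,b-1;\beta}}.
\end{align*}
Now use \eqref{split}, Proposition \ref{main} and density.
\end{proof}

Let $X^T_{s_1,s_2,b;\beta}$ and $X^T$ be the spaces of restrictions to $0\le t\le T$, with the quotient norms. Let $P_K$ be the Fourier projection onto $|\xi|\le K$. We call $u\in X^T$ a solution of \eqref{KP} if
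\begin{equation}\label{inteq}
u(t)=e^{it\phi(D)}u_0-\frac12\lim_{K\to\infty}\int_0^te^{i(t-t')\phi(D)}\pd_x(P_Ku)^2(t')\,dt',\qquad0\le t\le T.
\end{equation}
The limit exists in $C([0,T],H^{s_1,s_2})$, by Lemma \ref{duh} and the invariance of $X$ under time translations. This is the usual definition of the nonlinearity by continuous extension. For $s_1\ge0$ it agrees with the pointwise product.

We can now state and prove Theorems 3 and 4 of \cite{GPS}.

\begin{theorem}\label{lwp1}
Let $d=1$, $\alpha\ge2$, $s_1>\max(\frac34-\frac\alpha2,\frac18-\frac\alpha4)$ and $s_2\ge0$. There are $b\ge\frac12$ and $\beta\ge0$ with the following property. For each real $u_0\in H^{s_1,s_2}$ with mean zero in $x$, problem \eqref{KP} has exactly one solution $u\in X^T_{s_1,s_2,b;\beta}$, where $T>0$ depends only on an upper bound for $\|u_0\|_{H^{s_1,s_2}}$. The solution belongs to $C([0,T],H^{s_1,s_2})$. On each ball of $H^{s_1,s_2}$, the map $u_0\mapsto u$ is Lipschitz continuous into both spaces.
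\end{theorem}

\begin{theorem}\label{lwp2}
Let $d=2$. The conclusions of Theorem \ref{lwp1} hold
\begin{itemize}
\item[(i)] with $b=\beta=\frac12$, if $\alpha=2$, $s_1\ge\frac12$ and $s_2>0$;
\item[(ii)] with some $b>\frac12$ and $\beta\ge0$, if $\alpha>2$, $s_1>\max(\frac{3-\alpha}2,\frac{1-\alpha}4)$ and $s_2\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{lwp1} and \ref{lwp2}]
The hypotheses are exactly \eqref{range}, and the values of $b$ and $\beta$ chosen in Section 3 are as stated.

\emph{Existence and dependence on the data.} Let $S$ be the Banach space of real-valued elements of $X_{s_1,s_2,b;\beta}\cap C_b(\R,H^{s_1,s_2})$. It embeds in $X$. Put
\[
\Phi(u)=\psi e^{it\phi(D)}u_0-\tfrac12B_T(u,u).
\]
By \eqref{split} and Lemma \ref{duh}, $\Phi$ maps $S$ to itself, and
\begin{align*}
\|\Phi(u)\|_S&\le C\|u_0\|_{H^{s_1,s_2}}+CT^\gamma\|u\|_S^2,\\
\|\Phi(u)-\Phi(v)\|_S&\le CT^\gamma\|u+v\|_S\|u-v\|_S.
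\end{align*}
Let $\|u_0\|_{H^{s_1,s_2}}\le A$, and choose $T\le\frac12$ with $8C^2AT^\gamma\le1$. Then $\Phi$ maps the ball of radius $2CA$ to itself and contracts distances there by a factor $\frac12$. Its fixed point satisfies \eqref{inteq}, in fact for $|t|\le T$. Two fixed points obey $\|u-v\|_S\le2C\|u_0-v_0\|_{H^{s_1,s_2}}$.

\emph{Uniqueness.} We prove it in the space $X^T$, which contains $X^T_{s_1,s_2,b;\beta}$. Let $u,v\in X$ satisfy \eqref{inteq} with the same data, and let $0<T'\le\min(T,\frac12)$. If $z\in X$ equals $u-v$ on $[0,T']$, then $u-v=-\frac12B_{T'}(u+v,z)$ on that interval. Taking the infimum over $z$, we obtain
\[
\|u-v\|_{X^{T'}}\le C(T')^\gamma\|u+v\|_X\|u-v\|_{X^{T'}}.
\]
Hence $u=v$ on $[0,T']$ once $T'$ is small in terms of $\|u+v\|_X$. This norm is invariant under time translations, so finitely many repetitions give $u=v$ on $[0,T]$.
\end{proof}

\emph{Remark:} In \cite{GPS} the solution class is described by the condition $\psi_Tu\in X_{s_1,s_2,b;\beta}$. The fixed point above satisfies it, because multiplication by a test function is bounded on every $H^c(\R)$. Conversely, any function satisfying it restricts to an element of $X^T$. So existence and uniqueness also hold in that formulation.

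\begin{thebibliography}{99}

\bibitem{B93} J. Bourgain, \emph{On the Cauchy problem for the Kadomtsev-Petviashvili equation}, Geom. Funct. Anal. 3 (1993), 315--341.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi, G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. 151 (1997), 384--436.

\bibitem{G} A. Gr\"unrock, \emph{Bilinear space-time estimates for linearised KP-type equations on the three-dimensional torus with applications}, arXiv:0901.1807.

\bibitem{GPS} A. Gr\"unrock, M. Panthee, J. Drumond Silva, \emph{On KP-II type equations on cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2335--2358. Numbering as in arXiv:0901.2004.

\bibitem{H} M. Hadac, \emph{Well-posedness for the Kadomtsev-Petviashvili II equation and generalisations}, Trans. Amer. Math. Soc. 360 (2008), 6555--6572.

\bibitem{HHK} M. Hadac, S. Herr, H. Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

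\bibitem{HSS} S. Herr, A. Sanwal, R. Schippa, \emph{Low regularity well-posedness of KP-I equations: the three-dimensional case}, arXiv:2212.14067.

\bibitem{HST24} S. Herr, R. Schippa, N. Tzvetkov, \emph{The Cauchy problem for the periodic Kadomtsev--Petviashvili--II equation below $L^2$}, arXiv:2407.12222.

\bibitem{HST25} S. Herr, R. Schippa, N. Tzvetkov, \emph{Global results for weakly dispersive KP-II equations on the cylinder}, arXiv:2504.09333.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig, D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. 173 (2008), 265--304.

\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. 9 (1996), 573--603.

\bibitem{MST} L. Molinet, J.-C. Saut, N. Tzvetkov, \emph{Global well-posedness for the KP-II equation on the background of a non localized solution}, arXiv:1010.3996.

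\bibitem{ST01} J.-C. Saut, N. Tzvetkov, \emph{On periodic KP-I type equations}, Comm. Math. Phys. 221 (2001), 451--476.

\bibitem{Tao} T. Tao, \emph{Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations}, Amer. J. Math. 123 (2001), 839--908.

\end{thebibliography}

\end{document}
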